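\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\ind}{\mathbb{I}}

\title{A Short Proof of the Balance Properties\\ of Covariate-Adaptive Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pocock and Simon's procedure is a standard way of balancing a clinical trial
over prognostic factors. Hu and Zhang (2020) proved, for a family of designs
containing it, that the imbalances monitored by the design have bounded moments,
while the other marginal and within-stratum imbalances are asymptotically normal
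and of exact order $\sqrt n$. We give a short, self-contained proof of their
theorems, for two or more treatments. It rests on two estimates: a geometric
tail bound for the time of return to balance, and a bound on the moment
generating function obtained from a telescoping sum. The second estimate gives
the normal limit, the convergence of all absolute moments and the variance
expansion together, the last with a bounded remainder. Poisson's equation and
martingale limit theorems are not needed.
\end{abstract}

\section{Introduction}\label{s:intro}

A clinical trial is more convincing when its treatment groups resemble each
other in the main prognostic factors. Covariate-adaptive designs pursue this aim
by biasing each assignment against the imbalance accumulated so far, in the
spirit of Efron's (1971) coin. Pocock and Simon (1975) measured the imbalance on
the margins of the covariates. Hu and Hu (2012) combined overall, marginal and
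within-stratum imbalances, and proved stability under a restriction on their
weights. Results for the marginal procedure appear in Ma, Hu and Zhang (2015).
The theory for arbitrary weights and general allocation functions is due to
Hu and Zhang (2020); see also Hu, Ye and Zhang (2023).

The proof of Hu and Zhang (2020) has several layers. Two drift conditions and
the theory of Meyn and Tweedie (1993) give recurrence and moment bounds. A
solution of Poisson's equation turns a within-stratum imbalance into a
martingale, to which a moment inequality and a central limit theorem are
applied. A second Poisson equation gives the variance, and the martingale
convergence theorem is used to show that the variance is positive. Zhao, Song,
Jiang and Tu (2022) obtained the joint normal limit by this method. Zhang (2023)
also used Poisson's equation to treat general covariate features, and
characterized those whose limiting variance is zero.

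The work closest to ours is that of Zhai and Hu (2026), who study the time at
which the marginal imbalances return to zero. They show that it has an
exponential moment for squared-imbalance rules that favour the best treatment
over the worst by a fixed margin. They also express the limiting covariance
through one return cycle and determine its range. Their proposition on the
covariance takes the normal limit as a hypothesis, for which they refer to
Hu and Zhang (2020) and its successors.

In this paper we prove the whole theorem, including the normal limit, directly
from the return time. The main simplification is Proposition~\ref{p:mgf}, an
inequality for the moment generating function whose proof consists of a Taylor
expansion and a telescoping sum. With its argument at scale $n^{-1/2}$, it gives
the normal limit and all absolute moments. With its argument tending to zero, it
gives the variance up to a bounded error. Apart from basic facts on countable
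Markov chains, the only result we quote is the continuity theorem for moment
generating functions.

Several ingredients are borrowed. The quadratic imbalance measure, its drift
computations and the configurations of strata that witness a positive variance
come from Hu and Zhang (2020); we reprove what we use. The vector notation
follows Ma, Li, Zhang and Hu (2024), and the norm appears as a test function in
Zhang (2023). The passage from a negative drift to a geometric tail is the
argument of Hajek (1982); a similar exponential test function is used for
response-adaptive designs in arXiv:2612.21358. Cutting a chain at its returns to
one state is Doeblin's method (see Chung, 1967). We claim no novelty for the
return-time bound, the variance formula or the criterion for its positivity,
given the results of Zhai and Hu (2026) and Zhang (2023). We have not compared
our proof of the return-time bound with the one in the supplement of Zhai and Hu.

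Section~\ref{s:design} describes the designs and Section~\ref{s:theory} states
the results for two treatments. Section~\ref{s:multi} treats several treatments,
and Section~\ref{s:remarks} contains closing remarks. All proofs are in
Section~\ref{s:proofs}.

\section{The Framework of the Designs}\label{s:design}

There are $I\ge1$ covariates, the $i$th having $m_i\ge2$ levels. A
\emph{stratum} is a profile $\bm k=(k_1,\dots,k_I)$, and there are
$m=\prod_i m_i$ strata. The \emph{margin} $(i;k_i)$ is the set of strata with
$i$th coordinate $k_i$. Each patient's stratum is drawn independently of the
past from a fixed distribution $p$. As in Hu and Zhang (2020), we assume that
$p(\bm k)>0$ for every $\bm k$.

Among the first $n$ patients, let $D_n(\bm k)$ be the number in stratum $\bm k$
on treatment 1 minus the number on treatment 2, and let
$\bm D_n=(D_n(\bm k))_{\bm k}$, so that $\bm D_0=\bm0$. Summing over a margin
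gives $D_n(i;k_i)$, and summing over all strata gives $D_n$. Fix nonnegative
weights with $w_o+\sum_iw_{m,i}+w_s=1$, and a function $g:\mathbb R\to(0,1)$ with
\begin{equation}\label{e:g}
g(-x)=1-g(x),\qquad g(x)\le\tfrac12\ \text{ for }x\ge0,\qquad
\limsup_{x\to+\infty}g(x)<\tfrac12 .
\end{equation}
Neither monotonicity nor continuity of $g$ is required. If patient $n$ belongs
to stratum $\bm k$, the design proceeds as follows.
\begin{enumerate}
\item[1)] Compute the two potential imbalances
\[
Imb_n^{\pm}=w_o(D_{n-1}\pm1)^2+\sum_{i=1}^Iw_{m,i}\big(D_{n-1}(i;k_i)\pm1\big)^2
+w_s\big(D_{n-1}(\bm k)\pm1\big)^2 .
\]
\item[2)] Give treatment 1 with conditional probability $g(Imb_n^+-Imb_n^-)$,
and treatment 2 otherwise.
\end{enumerate}
The first patient thus receives a fair coin. Expanding the squares gives
$Imb_n^+-Imb_n^-=4\Lambda_{n-1}(\bm k)$, where
\[
\Lambda_n(\bm k)=w_oD_n+\sum_{i=1}^Iw_{m,i}D_n(i;k_i)+w_sD_n(\bm k).
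\]
We write $\bm\Lambda_n=(\Lambda_n(\bm k))_{\bm k}$. Pocock and Simon's procedure
has $w_o=w_s=0$.

\section{Theoretical Properties}\label{s:theory}

Attach the weight $w_o$ to the set of all strata, $w_{m,i}$ to each margin of
covariate $i$, and $w_s$ to each single stratum. Call a set $A$ in this list
\emph{monitored} if its weight $w_A$ is positive. With $A$ running over the
monitored sets, define
\[
\phi_{\bm k}=\big(\sqrt{w_A}\,\ind\{\bm k\in A\}\big)_A,\qquad
X_n=\sum_{\bm k}D_n(\bm k)\phi_{\bm k}
=\Big(\sqrt{w_A}\sum_{\bm k\in A}D_n(\bm k)\Big)_A .
\]
So $X_n$ lists the monitored imbalances, up to fixed factors. In the Euclidean
norm and inner product,
\begin{equation}\label{e:phi}
\|\phi_{\bm k}\|=1,\qquad \Lambda_n(\bm k)=\langle X_n,\phi_{\bm k}\rangle .
\end{equation}
Let $\mathcal X$ be the set of integer combinations of the $\phi_{\bm k}$.

\begin{proposition}\label{p:chain}
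\textup{(a)} The vectors $X_n$ and $\bm\Lambda_n$ are linear functions of each
other, and there is $c_0>0$ with
$\max_{\bm k}|\langle x,\phi_{\bm k}\rangle|\ge c_0\|x\|$ for all
$x\in\mathcal X$.

\textup{(b)} $(X_n)$ is an irreducible Markov chain on $\mathcal X$ with period
$2$, and bounded subsets of $\mathcal X$ are finite.
\end{proposition}

The next three theorems are Theorems 3.1--3.3 of Hu and Zhang (2020). The first
concerns the imbalances that stay bounded.

\begin{theorem}\label{t:1}
The Markov chain $(\bm\Lambda_n)$ is positive recurrent with period $2$, and
$\sup_n\ep\|\bm\Lambda_n\|^r<\infty$ for every $r>0$. Moreover, the following
hold for every $r>0$.
\begin{enumerate}
\item[\rm(i)] If $w_s>0$, then $\sup_n\ep\|\bm D_n\|^r<\infty$, and $(\bm D_n)$
is a positive recurrent chain on $\mathbb Z^m$ with period $2$.
\item[\rm(ii)] If $w_s+w_{m,i}>0$, then $\sup_n\ep|D_n(i;k_i)|^r<\infty$ for all
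$k_i$. If $w_s=0$ and some $w_{m,i}$ is positive, the monitored marginal
imbalances together form a positive recurrent chain with period $2$.
\item[\rm(iii)] Always $\sup_n\ep|D_n|^r<\infty$. If $w_o=1$, then $(D_n)$ is a
positive recurrent chain with period $2$.
\end{enumerate}
In particular, the imbalances in these moment bounds are bounded in probability.
\end{theorem}

To treat strata and margins together, fix a real function $f$ on the strata and
put
\begin{equation}\label{e:sigma}
S_n=\sum_{\bm k}f(\bm k)D_n(\bm k),\qquad
\tau=\inf\{n\ge1:X_n=0\},\qquad
\sigma^2=\frac{\ep S_\tau^2}{\ep\tau}.
\end{equation}
Proposition~\ref{p:tail} below shows that both expectations are finite. When $f$
is the indicator of a stratum or a margin, $S_n$ is $D_n(\bm k)$ or
$D_n(i;k_i)$, and we write $\sigma^2(\bm k)$ or $\sigma^2(i;k_i)$.

\begin{theorem}\label{t:2}
For every $f$, the following hold.
\begin{enumerate}
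\item[\rm(iv)] $\ep S_n^2=n\sigma^2+O(1)$, and for every $r>0$,
\[
\frac{S_n}{\sqrt n}\overset{D}{\to}N(0,\sigma^2),\qquad
\ep\Big|\frac{S_n}{\sqrt n}\Big|^r\to\sigma^r\,\ep|N(0,1)|^r .
\]
\item[\rm(v)] If $S_n=o(\sqrt n)$ in probability, then $S_n=O(1)$ in probability.
\item[\rm(vi)] If $I\ge2$ and $w_s=0$, then
$\lim_n\ep D_n^2(\bm k)/n=\sigma^2(\bm k)>0$ for every stratum $\bm k$. In
particular, no $D_n(\bm k)$ is $o(\sqrt n)$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:3}
If $w_s+w_{m,i}=0$, then $\lim_n\ep D_n^2(i;k_i)/n=\sigma^2(i;k_i)>0$ for every
level $k_i$.
\end{theorem}

\begin{remark}\label{r:statement}
Besides allowing a general $f$, our statement differs from the original in two
details. First, the remainder in (iv) is printed there as $O(\sqrt n\,\sigma)$,
and is used as $O(1)$ when $\sigma=0$. Our remainder $O(1)$ covers both cases.
Second, the condition $I\ge2$ in (vi) is used tacitly in the original proof and
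cannot be dropped. For $I=1$ the strata are the margins. When $w_s=0$, their
imbalances are then bounded by (ii) if $w_{m,1}>0$, and are of order $\sqrt n$
by Theorem~\ref{t:3} if $w_{m,1}=0$.
\end{remark}

\begin{corollary}\label{c:equiv}
For $I\ge2$, each of the following implies the others:
\textup{(1)} $(\bm D_n)$ is positive recurrent;
\textup{(2)} $\bm D_n$ is bounded in probability;
\textup{(3)} all moments of $\|\bm D_n\|$ are bounded in $n$;
\textup{(4)} some $D_n(\bm k)$ is $o(\sqrt n)$ in probability;
\textup{(5)} $w_s>0$.
\end{corollary}

Thus, under Pocock and Simon's procedure with at least two covariates, the
overall imbalance and the monitored marginal imbalances are bounded in
probability. Every other marginal imbalance and every within-stratum imbalance,
divided by $\sqrt n$, has a nondegenerate normal limit.

All these results come from two estimates.

\begin{proposition}\label{p:tail}
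There are $C<\infty$ and $\rho\in(0,1)$ such that $\pr(\tau>n)\le C\rho^n$ for
all $n$.
\end{proposition}

\begin{proposition}\label{p:mgf}
There are $c,C>0$, depending only on the design and on $f$, such that for all
$n\ge1$ and real $s$ with $s^2+n|s|^3\le c$,
\begin{equation}\label{e:mgf}
\Big|\,\ep\exp\big(sS_n-\tfrac12n\sigma^2s^2\big)-1\Big|\le C\,(s^2+n|s|^3).
\end{equation}
\end{proposition}

The idea of \eqref{e:mgf} is that the trial starts afresh whenever $X_n=0$, and
that $\sigma^2$ is chosen so that a complete cycle changes the mean of the
exponential only by $O(|s|^3)$. There are at most $n$ cycles. The one cycle left
unfinished at time $n$ accounts for the term $s^2$.

\section{The Multi-Arm Case}\label{s:multi}

Suppose now that there are $T\ge2$ treatments. Let $D_{n,t}(\bm k)$ be the
number of the first $n$ patients who are in stratum $\bm k$ and on treatment
$t$, minus the average of these numbers over the treatments. Define
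$D_{n,t}(i;k_i)$, $D_{n,t}$ and $\Lambda_{n,t}(\bm k)$ from these as before. The
arrays $\bm D_n$ and $\bm\Lambda_n$ now carry the extra index $t$. Fix
probabilities $q_1\ge\dots\ge q_T>0$ with sum $1$ and $q_1>q_T$. If patient $n$
belongs to stratum $\bm k$, the design proceeds as follows.
\begin{enumerate}
\item[1)] For each $t$, put $v_t(h)=\ind\{h=t\}-1/T$ and compute
\begin{align*}
Imb_{n,t}=\sum_{h=1}^T\Big\{&w_o\big(D_{n-1,h}+v_t(h)\big)^2
+\sum_{i=1}^Iw_{m,i}\big(D_{n-1,h}(i;k_i)+v_t(h)\big)^2\\
&+w_s\big(D_{n-1,h}(\bm k)+v_t(h)\big)^2\Big\}.
\end{align*}
\item[2)] Order the treatments by increasing $Imb_{n,t}$, breaking ties
uniformly at random, and give the one in position $j$ with probability $q_j$.
\end{enumerate}
The following contains Theorem 4.1 of Hu and Zhang (2020), with $I\ge2$
understood for the positivity of within-stratum variances, as in
Remark~\ref{r:statement}.

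\begin{theorem}\label{t:multi}
Theorems~\ref{t:1}--\ref{t:3} hold for this design, with period $T$ in place of
period $2$ and with the following conventions. The chains in Theorem~\ref{t:1}
include the coordinates of all treatments and live on their sets of attainable
states. The time $\tau$ is the first return of $\bm\Lambda_n$ to zero. Each
assertion about a single imbalance, or about $S_n$, holds for every fixed
treatment $t$, with $S_{n,t}=\sum_{\bm k}f(\bm k)D_{n,t}(\bm k)$ in place of
$S_n$.
\end{theorem}

\section{Concluding Remarks}\label{s:remarks}

The proof uses little about the allocation rule: the current state determines
the probabilities, every assignment is possible, the drift points towards
balance, and the treatments are exchangeable. This is why one argument serves
both designs. Since $f$ is arbitrary, the Cram\'er--Wold device also recovers
the joint normal limit of $\bm D_n/\sqrt n$ for two treatments, with the
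covariance $\ep[\bm D_\tau\bm D_\tau^{\top}]/\ep\tau$ found by Zhai and Hu (2026).

The constants are not explicit, and $\ep\tau$ may be large when many sets are
monitored. The argument also needs exact returns to zero, so it does not cover
the continuous covariates of Ma, Li, Zhang and Hu (2024) and Zhang (2023).

\section{Appendix: Proofs}\label{s:proofs}

We write $\ep_x$ for expectation when $X_0=x$, and $\ep=\ep_0$. The letter $C$
denotes finite constants that depend only on the design and on $f$, and may
change from one occurrence to the next.

\begin{proof}[\bf Proof of Proposition~\ref{p:chain}]
A vector in the span of the $\phi_{\bm k}$ that is orthogonal to all of them is
zero. Hence $x\mapsto(\langle x,\phi_{\bm k}\rangle)_{\bm k}$ is injective on
this span. Part (a) follows from \eqref{e:phi} and the equivalence of norms in
finite dimension.

Given the past and $X_{n-1}=x$, patient $n$ falls in stratum $\bm k$ and moves
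the process by $\pm\phi_{\bm k}$ with probability
$p(\bm k)g(\pm4\langle x,\phi_{\bm k}\rangle)>0$. This gives the Markov property
and irreducibility. At least one weight is positive, so $D_n$ is a linear
function of $X_n$. Since $D_n$ has the parity of $n$, returns to $0$ occur only
at even times, and a return at time $2$ is possible. Finally,
$\mathcal X\subset\prod_A\sqrt{w_A}\,\mathbb Z$, so its bounded subsets are
finite.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:tail}]
Start the chain at $x$, and put $\xi=X_1-x$ and
$\lambda_{\bm k}=\langle x,\phi_{\bm k}\rangle$. By \eqref{e:g},
\[
\ep_x\langle x,\xi\rangle
=-\sum_{\bm k}p(\bm k)\,|\lambda_{\bm k}|\,\big(1-2g(4|\lambda_{\bm k}|)\big),
\]
and every term of the sum is nonnegative. Keep only a term with
$|\lambda_{\bm k}|\ge c_0\|x\|$. By the last condition in \eqref{e:g}, there is
$\delta\in(0,1)$ such that
\begin{equation}\label{e:inward}
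\ep_x\langle x,\xi\rangle\le-2\delta\|x\|
\quad\text{whenever $\|x\|$ is large enough.}
\end{equation}
For $x\ne0$, since $\|\xi\|\le1$,
\[
\|x+\xi\|\le\frac{\|x+\xi\|^2+\|x\|^2}{2\|x\|}
\le\|x\|+\frac{\langle x,\xi\rangle}{\|x\|}+\frac1{2\|x\|}.
\]
Thus $\ep_x\|X_1\|-\|x\|\le-\delta$ outside a finite set $F$ containing $0$.

We now correct the norm so that the drift is negative at every nonzero state.
Let $\nu=\inf\{n\ge0:X_n=0\}$ and $h(x)=\ep_x2^{-\nu}$, with $2^{-\infty}=0$.
Irreducibility gives $0<h\le1$, and conditioning on the first step gives
$\ep_xh(X_1)=2h(x)$ for $x\neq0$. Put
\[
K=2/\min_Fh,\qquad L(x)=\|x\|-Kh(x),\qquad\Delta=L(X_1)-L(x).
\]
Then $|\Delta|\le K+1$, and for every $x\ne0$,
\[
\ep_x\Delta=\ep_x\|X_1\|-\|x\|-Kh(x)\le-\delta .
\]
Indeed, this is clear outside $F$, and on $F$ the middle expression is at most
$1-2$.

Take $\theta=\delta/(2(K+1)^2)$. As $e^y\le1+y+y^2$ for $|y|\le1$,
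\[
\ep_xe^{\theta\Delta}\le1-\theta\delta+\theta^2(K+1)^2=1-\theta\delta/2=:\rho
\qquad(x\ne0).
\]
Therefore $u_n=\ep[e^{\theta L(X_n)};\tau>n]$ satisfies $u_1\le e^\theta$ and
$u_{n+1}\le\rho u_n$ for $n\ge1$. Since $L\ge-K$, we conclude that
$\pr(\tau>n)\le e^{\theta K}u_n\le e^{\theta(K+1)}\rho^{n-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:1}]
The chain $(X_n)$ is irreducible and $\ep\tau<\infty$, so it is positive
recurrent. If its last visit to $0$ up to time $n$ is at time $n-l$, then
$\|X_n\|\le l$. This event has probability $\pr(X_{n-l}=0)\pr(\tau>l)$. Hence,
for all $n$,
\[
\ep\|X_n\|^r\le\sum_{l\ge1}l^r\,\pr(\tau>l)<\infty .
\]
Each imbalance whose moments are to be bounded is a sum of monitored imbalances,
and so is a linear function of $X_n$. Each process asserted to be a positive
recurrent chain is a one-to-one linear image of $(X_n)$. For $\bm\Lambda_n$ this
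is Proposition~\ref{p:chain}(a). In (i)--(iii), the stated vector consists of
monitored imbalances, and the remaining monitored imbalances are sums of its
coordinates.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:mgf}]
Put $G_n=\exp(sS_n-\frac12n\sigma^2s^2)$ and $a_l=\ep G_{\tau\wedge l}-1$.
Exchanging the treatment labels preserves the law of the trial and the value of
$\tau$, and changes the sign of every $S_n$. So
\begin{equation}\label{e:centred}
\ep S_{\tau\wedge l}=\ep S_l=0\qquad(l\ge1).
\end{equation}

We first consider one cycle. Write $\kappa=\tau\wedge l$. The increments of
$S_n$ are bounded, so $|S_\kappa|\le C\tau$. For $|s|\le1$, Taylor's formula
gives
\[
\Big|G_\kappa-1-sS_\kappa-\frac{s^2}2\big(S_\kappa^2-\sigma^2\kappa\big)\Big|
\le C|s|^3\tau^3e^{C|s|\tau}.
\]
By Proposition~\ref{p:tail}, the right side has mean at most $C|s|^3$ when $|s|$
is small. On $\{\tau\le l\}$, the variable $S_\kappa^2-\sigma^2\kappa$ equals
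$S_\tau^2-\sigma^2\tau$, which has mean zero by \eqref{e:sigma}. Both variables
are at most $C\tau^2$ in absolute value. Together with \eqref{e:centred}, this
gives $|a_l|\le C(s^2\ep[\tau^2;\tau>l]+|s|^3)$. Since
$\sum_{l\ge1}\ep[\tau^2;\tau>l]\le\ep\tau^3<\infty$, there is a constant $C_1$
such that, for small $|s|$ and all $n$,
\begin{equation}\label{e:sum}
\sum_{l=1}^n|a_l|\le\eta:=C_1(s^2+n|s|^3).
\end{equation}

We now add up the cycles. Let $\tau_j=\inf\{i>j:X_i=0\}$. Cutting $[0,N]$ at the
visits to $0$ gives the telescoping sum
\[
G_N-1=\sum_{j=0}^{N-1}\ind\{X_j=0\}\,\big(G_{\tau_j\wedge N}-G_j\big).
\]
Given the first $j$ patients and $X_j=0$, the later strata and assignments have
the law of a new trial. So $G_{\tau_j\wedge N}/G_j-1$ has conditional mean
$a_{N-j}$, and
\[
\ep G_N-1=\sum_{j=0}^{N-1}\ep[G_j;X_j=0]\;a_{N-j}.
\]
Thus $|\ep G_N-1|\le\eta\max_{j<N}\ep G_j$ for $1\le N\le n$. Choose $c$ so small
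that $s^2+n|s|^3\le c$ implies \eqref{e:sum} and $\eta\le\frac12$. Starting from
$G_0=1$, induction on $N$ gives $|\ep G_N-1|\le2\eta$ and $\ep G_N\le2$ for all
$N\le n$. The case $N=n$ is \eqref{e:mgf}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:2}]
Taking $s=u/\sqrt n$ in \eqref{e:mgf} gives
\[
\ep e^{uS_n/\sqrt n}\to e^{\sigma^2u^2/2}\qquad\text{for every real }u .
\]
If moment generating functions converge at every real point to the finite moment
generating function of a law, then the corresponding laws converge weakly to that
law (Curtiss, 1942). This proves the normal limit. The choices $u=\pm1$ show that
$\ep e^{|S_n|/\sqrt n}$ is bounded. So $|S_n/\sqrt n|^r$ is uniformly integrable
for every $r>0$, and the moments converge.

Next fix $n$ and let $s\to0$. Since $S_n$ is bounded and centred,
\[
\ep G_n-1=\tfrac12s^2\,(\ep S_n^2-n\sigma^2)+o(s^2).
\]
Dividing \eqref{e:mgf} by $s^2$ gives $|\ep S_n^2-n\sigma^2|\le2C$, where $C$ does
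not depend on $n$. This completes (iv). Under the hypothesis of (v), the normal
limit forces $\sigma=0$. Then $\ep S_n^2$ is bounded, which proves (v).

For (vi), call an integer array $d=(d(\bm k))_{\bm k}$ \emph{balanced} if it sums
to zero over every monitored set. We claim that
\begin{equation}\label{e:criterion}
\sigma>0\quad\text{if}\quad\sum_{\bm k}f(\bm k)d(\bm k)\ne0
\ \text{ for some balanced }d .
\end{equation}
Suppose that $\sigma=0$. Then $S_\tau=0$ almost surely. The trial restarts at
each return, so almost surely $S_n=0$ whenever $X_n=0$. But every finite sequence
of strata and assignments has positive probability. Hence $\pr(\bm D_n=d)>0$ for
$n=\sum_{\bm k}|d(\bm k)|$, and on this event $X_n=0$ and $S_n\neq0$. This
contradiction proves \eqref{e:criterion}.

Now let $w_s=0$, and let $f$ be the indicator of $\bm k$. Choose levels
$k_1'\ne k_1$ and $k_2'\ne k_2$. Keeping the other coordinates equal to those of
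$\bm k$, put $d=1$ at $(k_1,k_2)$ and $(k_1',k_2')$, and $d=-1$ at $(k_1',k_2)$
and $(k_1,k_2')$. Put $d=0$ at all other strata. This array sums to zero over
every margin, so it is balanced, and $\sum fd=1$. By \eqref{e:criterion},
$\sigma(\bm k)>0$, and (vi) follows from (iv).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:3}]
Let $f$ be the indicator of the margin $(i;k_i)$. Put $d=1$ at one of its strata,
$d=-1$ at a stratum that differs from this one only in coordinate $i$, and $d=0$
elsewhere. When $w_s=w_{m,i}=0$, no monitored set separates these two strata. So
$d$ is balanced and $\sum fd=1$. Apply \eqref{e:criterion} and (iv).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:equiv}]
Theorem~\ref{t:1}(i) shows that (5) implies (1) and (3). Clearly (3) implies (2),
and (2) implies (4). By Theorem~\ref{t:2}(vi), (4) implies (5). Finally, if the
irreducible chain $(\bm D_n)$ has a stationary distribution $\pi$, then
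$\pi(\bm0)\pr(\bm D_n=d)\le\pi(d)$ for all $n$ and $d$. So (1) implies (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:multi}]
Put $X_{n,t}=\sum_{\bm k}D_{n,t}(\bm k)\phi_{\bm k}$ and
$X_n=(X_{n,1},\dots,X_{n,T})$. The proofs above used the allocation rule only
through Proposition~\ref{p:chain}, the bound $\|\xi\|\le1$, the relations
\eqref{e:inward} and \eqref{e:centred}, and the attainability of the array in
\eqref{e:criterion}. We check these in turn.

\emph{The chain.} We have
$\Lambda_{n,t}(\bm k)=\langle X_{n,t},\phi_{\bm k}\rangle$, so
Proposition~\ref{p:chain}(a) applies to each component. Expanding the squares
shows that $Imb_{n,t}-2\Lambda_{n-1,t}(\bm k)$ does not depend on $t$. Hence the
law of the next stratum and assignment depends only on $X_{n-1}$, and every such
pair has positive probability. The pair $(\bm k,t)$ adds the step
$v_t\otimes\phi_{\bm k}$ to $X_{n-1}$, and this step has norm at most $1$.

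Since $\sum_tv_t=0$, the negative of a step is a sum of $T-1$ steps. The chain is
therefore irreducible on the additive group generated by the steps. Its
coordinates lie in the lattices $T^{-1}\sqrt{w_A}\,\mathbb Z$, so bounded sets of
states are finite. A return to $0$ forces equal group sizes, so it can occur only
at multiples of $T$. One patient on each treatment in a single stratum gives a
return at time $T$. Thus the period is $T$.

\emph{The drift.} For a state $x$ and a stratum $\bm k$, the numbers
$\lambda_t=\langle x_t,\phi_{\bm k}\rangle$ sum to zero. Hence
$\langle x,v_t\otimes\phi_{\bm k}\rangle=\lambda_t$. Order them as
$\lambda_{(1)}\le\dots\le\lambda_{(T)}$. Given the stratum, the mean of
$\langle x,\xi\rangle$ is
\[
\sum_jq_j\lambda_{(j)}
=\frac1T\sum_{j<l}(q_j-q_l)(\lambda_{(j)}-\lambda_{(l)})
\le-\frac{q_1-q_T}{T}\max_t|\lambda_t| .
\]
For the inequality, note that all terms of the second sum are nonpositive, keep
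the term $(j,l)=(1,T)$, and use $\lambda_{(1)}\le0\le\lambda_{(T)}$. For some
$\bm k$ we have $\max_t|\lambda_t|\ge c_0\|x\|/\sqrt T$. Averaging over the strata
gives \eqref{e:inward}.

\emph{Centring.} Permuting the treatment labels preserves the law of the trial
and the value of $\tau$. So $\ep S_{\tau\wedge l,t}$ and $\ep S_{l,t}$ do not
depend on $t$. Each sums to zero over $t$, which gives \eqref{e:centred}.

\emph{Positive variance.} Let $d$ be balanced with $\sum fd\neq0$. In each stratum
with $d(\bm k)>0$, put $d(\bm k)$ patients on treatment $t$. In each stratum with
$d(\bm k)<0$, put $|d(\bm k)|$ patients on every treatment other than $t$. This
finite sequence has positive probability and ends with $\bm D_n=v_t\otimes d$.
There $X_n=0$ and $S_{n,t}=(1-1/T)\sum fd\ne0$, so \eqref{e:criterion} holds as
before.
\end{proof}

\begin{center}REFERENCES\end{center}
\small
\begin{enumerate}
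\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Chung, K. L. (1967). \emph{Markov Chains with Stationary Transition
Probabilities}, 2nd ed. Springer, Berlin.
\item Curtiss, J. H. (1942). A note on the theory of moment generating functions.
\emph{Annals of Mathematical Statistics} \textbf{13}, 430--433.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced.
\emph{Biometrika} \textbf{58}, 403--417.
\item Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift
analysis with applications. \emph{Advances in Applied Probability} \textbf{14},
502--525.
\item Hu, F., Ye, X. and Zhang, L.-X. (2023). Multi-arm covariate-adaptive
randomization. \emph{Science China Mathematics} \textbf{66}, 163--190.
\item Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive
designs. arXiv:2004.02994.
\item Hu, Y. and Hu, F. (2012). Asymptotic properties of covariate-adaptive
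randomization. \emph{Annals of Statistics} \textbf{40}, 1794--1815.
\item Ma, W., Hu, F. and Zhang, L.-X. (2015). Testing hypotheses of
covariate-adaptive randomized clinical trials. \emph{Journal of the American
Statistical Association} \textbf{110}, 669--680.
\item Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of
covariate adaptive randomization procedures and their properties. \emph{Journal
of the American Statistical Association} \textbf{119}, 151--162.
\item Meyn, S. P. and Tweedie, R. L. (1993). \emph{Markov Chains and Stochastic
Stability}. Springer, London.
\item \emph{On the theory of covariate-adjusted response-adaptive designs in
precision medicine} (2026). Preprint, arXiv:2612.21358.
\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with
balancing for prognostic factors in the controlled clinical trial.
\emph{Biometrics} \textbf{31}, 103--115.
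\item Zhai, G. and Hu, F. (2026). Strong simultaneous inference for restricted
mean survival time processes in multi-arm trials under covariate-adaptive
randomization. arXiv:2610.27466.
\item Zhang, L.-X. (2023). Asymptotic properties of multi-treatment covariate
adaptive randomization procedures for balancing observed and unobserved
covariates. arXiv:2305.13842.
\item Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2022). Consistent covariance
estimation for stratum imbalances under minimization method for
covariate-adaptive randomization. arXiv:2209.13117.
\end{enumerate}

\end{document}
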